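\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\title{Jet schemes of log singularities via derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\AA{\mathbb A}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Zz}{\mathbb Z_{\geq 0}}
\newcommand{\cJ}{\mathscr J}
\newcommand{\cO}{\mathscr O}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Yasuda's jet-theoretic criterion for a pair on a
$\QQ$-Gorenstein variety to be Kawamata log terminal or log canonical, and
we correct its statement in a boundary case. The proof uses neither motivic
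integration nor the fibration lemmas of Denef and Loeser.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a normal $\QQ$-Gorenstein variety, $Y$ a closed subscheme and
$q$ a positive rational number. Whether the pair $(X,qY)$ is
\textit{KLT (Kawamata log terminal)} or \textit{LC (log canonical)} is
decided by the discrepancies on a log resolution. Musta\c{t}\u{a}
\cite{Mus} found that, for smooth $X$, it is also decided by the dimensions
of the jet schemes of $Y$. Yasuda \cite{Yas} extended this criterion to
singular $X$.

Both authors used motivic integration, as did Ein, Musta\c{t}\u{a} and
Yasuda \cite{EMY} in their generalization to minimal log discrepancies.
Proofs without integrals were given in \cite{ELM} and \cite{Zhu} for smooth
$X$, and in \cite{EM} for singular $X$. The arguments for singular $X$ rest
on two results of Denef and Loeser \cite[Lem.\ 3.4 and 4.1]{DL}, which
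describe the maps of jets induced by a resolution and by truncation as
piecewise trivial fibrations. They also need an estimate that disposes of
the arcs having high or infinite contact with $Y$. Closest in method to the
present paper is the work of de Fernex and Docampo \cite{dFD}. From a
computation of K\"ahler differentials and embedding dimensions, they derive
a transformation rule for the codimension of the $n$-jet of an arc, in the
limit $n\to\infty$.

Our purpose is to prove the criterion without any of these results, working
at the given level $n$ throughout. The dimension of the closure of a jet is
a transcendence degree, so it can be measured by differentiating the
coefficients of an arc. By the chain rule, the derivatives lie in a lattice
$\Lambda\subset K[[t]]^d$ whose colength is given by the discrepancies.
After the arc is moved by a formal flow in $d=\dim X$ parameters, which
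does not change its $n$-jet, $\Lambda$ contains $t^{n+1}K[[t]]^d$. The
required bound is then the dimension of $\Lambda/t^{n+1}K[[t]]^d$. Apart
from the resolution that defines KLT and LC, we use only basic commutative
algebra and the valuative criterion of properness.

Several ingredients are borrowed. Differentiating the coefficients of an
arc is an elementary dual form of the point of view of \cite{dFD}. The
length of the cokernel of a Jacobian matrix, and the choice of coordinates
by a minor of least order, are used in \cite{DL}. Generic arcs along a
divisor are familiar from \cite{ELM} and \cite{dFEI}, and the exponential of
a derivation is a classical device (see \cite{Sei}). What we add is the use
of the flow and the lattice together, in Lemmas \ref{lem-lattice} and
\ref{lem-flow}.

The statement in the arXiv version of \cite{Yas}, to which we refer
throughout, needs a small correction. It involves two positive integers
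$\theta$ and $l$, and tests an inequality for all indices with
$n\ge\theta e$. For the smallest admissible $l$, its `if' part can fail
(Remark \ref{rem-boundary}). Theorem \ref{thm-main} gives the `only if' part
as stated there for every admissible $l$, and the `if' part as stated for
all but the smallest. With the range $n+1\ge\theta e$, it gives the
equivalence without exception. Moreover, $\theta$ may be any positive
integer, whereas in \cite{Yas} it is a constant supplied by
\cite[Lem.\ 4.1]{DL}.

\section{Arcs and derivations}

This section expresses dimensions of sets of jets in terms of linear
algebra. The ground field $k$ is algebraically closed of characteristic
zero, and $X$ is an irreducible $k$-variety of dimension $d$.

\subsection{Jet schemes and dimensions}

We write $L_n(X)$ for the $n$-jet scheme of $X$, $L_\infty(X)$ for the
scheme of arcs, and $\pi_n:L_\infty(X)\to L_n(X)$ for the truncation. For a
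field $K\supset k$, a \textit{$K$-arc} is a $k$-morphism
$\gamma:\Spec K[[t]]\to X$. It determines a point of $L_\infty(X)$, and all
points arise in this way.

An arc factors through an affine open subset $\Spec R$ of $X$, and we regard
it as a homomorphism $\gamma:R\to K[[t]]$. The residue field of
$\pi_n(\gamma)$ is generated over $k$ by the coefficients of
$1,t,\dots,t^n$ in the series $\gamma(f)$, $f\in R$. Let $\dim_n\gamma$ be
its transcendence degree, that is, the dimension of the closure of
$\pi_n(\gamma)$. For a closed subscheme $Y\subset X$, let $F_Y(\gamma)$ be
the least order in $t$ of $\gamma(f)$ for $f$ in the ideal of $Y$. Thus
$\pi_n(\gamma)\in L_n(Y)$ iff $F_Y(\gamma)\ge n+1$.

The dimension of a subset of $L_n(X)$ means that of its closure, with
$\dim\emptyset=-\infty$. If a nonempty set $A\subset L_\infty(X)$ is defined
by finitely many conditions of the form $F_Y=m$ or $F_Y\ge m$ with
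$m\in\Zz$, then
\begin{equation}\label{eq-max}
  \dim\pi_n(A)=\max_{\gamma\in A}\dim_n\gamma .
\end{equation}
Indeed, $A$ is a finite union of affine schemes, and the image of a morphism
of affine schemes contains the generic points of its closure.

\subsection{Derivations of the coefficient field}

We call a $K$-arc $\gamma$ \textit{dominant} if $R\to K[[t]]$ is injective.
It then extends to an embedding $k(X)\to K((t))$. Let $\Der_k(K)$ act on
$K((t))$ coefficientwise. Let $x=(x_1,\dots,x_d)$ be a transcendence basis
of $k(X)$, and write $\partial_i=\partial/\partial x_i$. For
$\xi\in\Der_k(K)$ we have the chain rule
\begin{equation}\label{eq-chain}
  \xi\gamma(f)=\sum_{i=1}^d\gamma(\partial_if)\,\xi\gamma(x_i)
  \qquad(f\in k(X)),
\end{equation}
because both sides are $k$-derivations in $f$ and they agree on $x$. We
consider the $K$-vector space
\[
  V(\gamma,x):=\{(\xi\gamma(x_1),\dots,\xi\gamma(x_d))\mid\xi\in\Der_k(K)\}.
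\]

\begin{lem}\label{lem-rank}
Let $\gamma:R\to K[[t]]$ be dominant. Suppose that $x\in R^d$ and that
$\gamma(\partial_if)\in K[[t]]$ for all $i$ and all $f\in R$. Then
$\dim_n\gamma$ is the dimension of the image of $V(\gamma,x)$ in
$(K[[t]]/(t^{n+1}))^d$.
\end{lem}

\begin{proof}
Let $E\subset K$ be the residue field of $\pi_n(\gamma)$. In characteristic
zero, the restriction $\Der_k(K)\to\Der_k(E,K)$ is surjective, and its
target has dimension $\dim_n\gamma$ over $K$. A derivation $\xi$ is in its
kernel iff $\xi\gamma(f)\in(t^{n+1})$ for all $f\in R$. By
(\ref{eq-chain}), this holds iff $\xi\gamma(x_i)\in(t^{n+1})$ for all $i$.
\end{proof}

\section{Main theorem}

From now on $X$ is normal, and $r$ is a positive integer such that $rK_X$ is
Cartier. Let $Y\subset X$ be the closed subscheme defined by a nonzero ideal
sheaf $\fa$. We fix a resolution $p:\tilde X\to X$ and a simple normal
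crossing divisor $\sum_iD_i$ on $\tilde X$ with
\[
  \fa\,\cO_{\tilde X}=\cO_{\tilde X}\Big(-\sum_iy_iD_i\Big),\qquad
  K_{\tilde X/X}=\sum_ia_iD_i .
\]

\begin{defn}
Let $q\in\QQ_{>0}$. The pair $(X,qY)$ is \textit{KLT} if $a_i+1>qy_i$ for
all $i$, and \textit{LC} if $a_i+1\ge qy_i$ for all $i$.
\end{defn}

The image of $(\Omega_X^d)^{\otimes r}\to\cO_X(rK_X)$ equals
$\cJ\cdot\cO_X(rK_X)$ for a unique ideal sheaf $\cJ\ne0$. We denote by $Z$
the subscheme defined by $\cJ$, and put $z_i:=\ord_{D_i}\cJ$.

When considering an arc, we choose $\Spec R$ so small that $\cO_X(rK_X)$ has
a generator $\sigma$ on it. For $x\in R^d$, write
$dx=dx_1\wedge\dots\wedge dx_d$, and define $h_x\in\cJ$ by
\[
  (dx)^{\otimes r}=h_x\sigma .
\]
We say that $x$ is \textit{adapted} to an arc $\gamma$ if
$\ord\gamma(h_x)=F_Z(\gamma)<\infty$. In that case $h_x\ne0$, so $x$ is a
transcendence basis of $k(X)$.

\begin{lem}\label{lem-adapted}
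Every arc $\gamma$ with $e:=F_Z(\gamma)<\infty$ has an adapted $x$. For such
an $x$, and for all $i$ and all $f\in R$, we have
\[
  h_x\partial_if\in R\quad\text{and}\quad\ord\gamma(h_x\partial_if)\ge e .
\]
In particular, Lemma \ref{lem-rank} applies to $\gamma$ and $x$ if $\gamma$
is dominant.
\end{lem}

\begin{proof}
The ideal $\cJ$ is generated by the functions $g$ with
$dx^{(1)}\otimes\dots\otimes dx^{(r)}=g\sigma$ for some $x^{(j)}\in R^d$.
Since $g^r=h_{x^{(1)}}\cdots h_{x^{(r)}}$, some $\gamma(h_x)$ has order $e$.

Replacing $x_i$ by $f$ multiplies $dx$ by $\partial_if$, so
$h_x(\partial_if)^r\in\cJ$. Hence $(h_x\partial_if)^r\in\cJ^r$. As $R$ is
normal, this gives both assertions about $h_x\partial_if$.
\end{proof}

A dominant arc $\gamma$ lifts uniquely to $\tilde X$, by the valuative
criterion. We use the same letter for the lift, and put
$m_i(\gamma):=F_{D_i}(\gamma)\in\Zz$, so that
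$F_Y(\gamma)=\sum_iy_im_i(\gamma)$. The next lemma is where the
discrepancies enter.

\begin{lem}\label{lem-lattice}
\mbox{}
\begin{enumerate}
\item Let $\gamma$ be a dominant $K$-arc, with $x$ adapted to it. Then
$V(\gamma,x)$ lies in a $K[[t]]$-submodule $\Lambda\subset K[[t]]^d$ with
\[
  \dim_K K[[t]]^d/\Lambda=F_Z(\gamma)/r+\sum_i(a_i+1)m_i(\gamma).
\]
\item For each $i$, there is a dominant arc $\gamma$ with
$\ord\circ\gamma=\ord_{D_i}$ for which one can take $\Lambda=V(\gamma,x)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take \'etale coordinates $w_1,\dots,w_d$ on $\tilde X$ near the center
of $\gamma$ such that each $D_i$ through the center is defined by one of
them. Put $\mu_j=m_i(\gamma)$ if $w_j$ defines such a $D_i$, and $\mu_j=0$
otherwise. A derivation of $K$ does not lower the order of a series, so
\[
  V(\gamma,w)\subset N:=\bigoplus_jt^{\mu_j}K[[t]].
\]
The matrix $G=(\gamma(\partial x_i/\partial w_j))$ has entries in $K[[t]]$,
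and (\ref{eq-chain}) gives $V(\gamma,x)=G\,V(\gamma,w)$. So $V(\gamma,x)$
lies in $\Lambda:=GN$, which has colength
$\ord\det G+\sum_im_i(\gamma)$. Now
\[
  \det(\partial x_i/\partial w_j)^r=h_x\cdot\sigma/(dw)^{\otimes r},
\]
and $\sigma/(dw)^{\otimes r}$ is a local equation of $rK_{\tilde X/X}$.
Taking orders along $\gamma$, we obtain
\begin{equation}\label{eq-det}
  \ord\det G=F_Z(\gamma)/r+\sum_ia_im_i(\gamma).
\end{equation}

(2) Take \'etale coordinates $w$ near the generic point of $D_i$, with $D_i$
defined by $w_1$. Let $K$ be obtained from $k(D_i)$ by adjoining
indeterminates $u_{j\nu}$ for $1\le j\le d$ and $\nu\ge1$. Since $w$ is
\'etale, there is a $K$-arc $\gamma$ centered at the generic point of $D_i$
with
\[
  \gamma(w_j)=w_j|_{D_i}+\sum_{\nu\ge1}u_{j\nu}t^\nu .
\]
As $\gamma(w_1)$ has order one, $\ord\circ\gamma=\ord_{D_i}$, and $\gamma$
is dominant. The elements $w_2|_{D_i},\dots,w_d|_{D_i}$ and $u_{j\nu}$ form
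a transcendence basis of $K$ over $k$, so a derivation can take arbitrary
values on them. Hence $V(\gamma,w)=tK[[t]]\oplus K[[t]]^{d-1}=N$, and
$V(\gamma,x)=GN$.
\end{proof}

Let $lY$ denote the subscheme defined by $\fa^l$. Following \cite{Yas}, for
$e,n\in\Zz$ we consider the subset
\begin{align*}
  L_n^e(lY)&:=L_n(lY)\cap\pi_n(F_Z^{-1}(e))\\
  &\phantom{:}=\pi_n\big(\{\gamma\mid F_Z(\gamma)=e,\ lF_Y(\gamma)\ge n+1\}\big)
\end{align*}
of $L_n(X)$.

\begin{thm}\label{thm-main}
Let $\theta$ and $l$ be any positive integers with
$\fa^l\subset\cJ^\theta$.
\begin{enumerate}
\item The pair $(X,qY)$ is KLT iff
\[
  \dim L_n^e(lY)+e/r<(n+1)(d-q/l)
\]
for all $e,n\in\Zz$ with $n+1\ge\theta e$.
\item The pair $(X,qY)$ is LC iff
\[
  \dim L_n^e(lY)+e/r\le(n+1)(d-q/l)
\]
for all $e,n\in\Zz$ with $n+1\ge\theta e$.
\item Suppose that $ly_i>\theta z_i$ whenever $y_i>0$. This holds, for
instance, if $\fa^{l-1}\subset\cJ^\theta$ or $\fa^l\subset\cJ^{\theta+1}$.
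Then (1) and (2) are also true with the range $n\ge\theta e$.
\end{enumerate}
\end{thm}

\begin{proof}
We write the argument for KLT. For LC, replace the strict inequalities in
(\ref{eq-upper}) and (\ref{eq-lower}) by weak ones.

`Only if' part: Suppose that $n+1\ge e$ and that $L_n^e(lY)$ is nonempty. By
(\ref{eq-max}), there is a $K$-arc $\gamma$ with
\[
  F_Z(\gamma)=e,\qquad lF_Y(\gamma)\ge n+1,\qquad
  \dim_n\gamma=\dim L_n^e(lY).
\]
These conditions depend only on $F_Z(\gamma)$ and $\pi_n(\gamma)$. By Lemma
\ref{lem-flow} below, we may therefore assume that $\gamma$ is dominant and
that, for an adapted $x$, the $K[[t]]$-module generated by $V(\gamma,x)$
contains $t^{n+1}K[[t]]^d$. Then so does the module $\Lambda$ of Lemma
\ref{lem-lattice}(1). By Lemma \ref{lem-rank},
\[
  \dim_n\gamma\le\dim_K\Lambda/t^{n+1}K[[t]]^d
  =(n+1)d-e/r-\sum_i(a_i+1)m_i(\gamma).
\]
Since $F_Y(\gamma)>0$, some $m_i(\gamma)$ is positive. As the pair is KLT,
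\begin{equation}\label{eq-upper}
  \sum_i(a_i+1)m_i(\gamma)>q\sum_iy_im_i(\gamma)=qF_Y(\gamma)\ge(n+1)q/l .
\end{equation}
This gives the required inequality.

`If' part: Fix $i$, and let $\gamma$ be the arc of Lemma
\ref{lem-lattice}(2). It has $F_Y(\gamma)=y_i$, $F_Z(\gamma)=z_i$,
$m_i(\gamma)=1$, and $m_j(\gamma)=0$ for $j\ne i$. The inclusion
$\fa^l\subset\cJ^\theta$ gives $ly_i\ge\theta z_i$. If $y_i=0$, then
$z_i=0$, so $a_i\ge0$ by (\ref{eq-det}), and the condition at $D_i$ holds.

If $y_i>0$, put $e:=z_i$ and $n:=ly_i-1$. Then $n+1\ge\theta e$, and under
the assumption of (3) we even have $n\ge\theta e$. The point $\pi_n(\gamma)$
lies in $L_n^e(lY)$. The space $V(\gamma,x)$ has codimension $e/r+a_i+1$ in
$K[[t]]^d$, so its image modulo $t^{n+1}$ has at most this codimension.
Lemma \ref{lem-rank} and the hypothesis give
\begin{equation}\label{eq-lower}
  (n+1)d-(a_i+1)\le\dim L_n^e(lY)+e/r<(n+1)d-qy_i .
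\end{equation}
Thus the condition at $D_i$ holds in this case too.
\end{proof}

It remains to move the arc. The proof uses only Lemma \ref{lem-adapted}.

\begin{lem}\label{lem-flow}
Let $\gamma:R\to K[[t]]$ be an arc with $F_Z(\gamma)=e\le n+1$, and let $x$
be adapted to it. There are a field $K'\supset K$ and a dominant arc
$\beta:R\to K'[[t]]$ such that
\begin{enumerate}
\item $\beta\equiv\gamma\pmod{t^{n+1}}$,
\item $F_Z(\beta)=e$, and $x$ is adapted to $\beta$,
\item $V(\beta,x)$ contains a $K'[[t]]$-basis of $t^{n+1}K'[[t]]^d$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\lambda=(\lambda_1,\dots,\lambda_d)$ be indeterminates, and let $K'$ be
the fraction field of $K[[\lambda]]$. Extend $\gamma$ to $R[\lambda]$ by
$\gamma(\lambda_i)=\lambda_i$. By Lemma \ref{lem-adapted},
$\delta:=\sum_i\lambda_ih_x\partial_i$ is a $k[\lambda]$-derivation of
$R[\lambda]$, and all values of $\gamma\circ\delta$ are divisible by $t^e$.
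For $f\in R$, put
\[
  \beta(f):=\sum_{j\ge0}\frac{t^{j(n+1-e)}}{j!}\,\gamma(\delta^jf)
  \ \in\ K[[\lambda,t]]\subset K'[[t]].
\]
The sum converges because its $j$-th term is homogeneous of degree $j$ in
$\lambda$. By the Leibniz rule, $\beta$ is a homomorphism of $k$-algebras.

Each term with $j\ge1$ is divisible by $t^{n+1}$, which proves (1). Since
$e\le n+1$, it follows that $F_Z(\beta)\ge e$. On the other hand,
$\beta(h_x)$ specializes to $\gamma(h_x)$ at $\lambda=0$, so its order in
$t$ is at most $e$. This proves (2).

Write $\beta(x_i)=\gamma(x_i)+t^{n+1}v_i$ with $v_i\in K[[\lambda,t]]$. Then
\[
  v_i\equiv t^{-e}\gamma(h_x)\lambda_i\pmod{(\lambda)^2},
\]
and $t^{-e}\gamma(h_x)$ is a unit. Hence the matrix
$(\partial v_i/\partial\lambda_j)$ is invertible over $K[[\lambda,t]]$, and
the derivations $\partial/\partial\lambda_j$ of $K'$ give the basis required
in (3). By the Jacobian criterion, the same invertibility shows that
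$\beta(x_1),\dots,\beta(x_d)$ are algebraically independent over $k$. So the
domain $\beta(R)$ has dimension $d$, and $\beta$ is injective.
\end{proof}

\begin{rem}\label{rem-boundary}
The main theorem of \cite{Yas} is stated with the range $n\ge\theta e$ but
without the assumption in Theorem \ref{thm-main}(3). Some such assumption is
necessary, whatever the value of $\theta$. Let $X\subset\AA^3$ be the cone
over a smooth conic. We may take $r=1$, and then $\cJ$ is the ideal of the
vertex. Let $\fa=\cJ^\theta$ and $l=1$. An arc with $F_Z=e$ has
$F_Y=\theta e$, so $L_n^e(Y)$ is empty for $n\ge\theta e$. The inequalities
in this range therefore hold for every $q$. But the blow-up of the vertex
has $a_1=0$ and $y_1=\theta$, so $(X,qY)$ is not LC for $q>1/\theta$.
\end{rem}

\begin{rem}
Theorem \ref{thm-main} is unchanged if $L_n^e(lY)$ is defined using only
$k$-arcs. The upper bound passes to subsets. For the lower bound, shrink the
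chart in the proof of Lemma \ref{lem-lattice}(2) until $w_1$ defines $D_i$,
and $\fa$ and $\cJ$ pull back to $(w_1^{y_i})$ and $(w_1^{z_i})$. The
$k$-arcs on this smooth chart along which $w_1$ has order one satisfy
$F_Y=y_i$ and $F_Z=z_i$. Their $n$-jets are dense among the $n$-jets on the
chart centered on $D_i$. So the closure of their images in $L_n(X)$ contains
the point $\pi_n(\gamma)$ used in (\ref{eq-lower}).
\end{rem}

\begin{thebibliography}{dFEI}

\bibitem[dFD]{dFD}
T.~de Fernex and R.~Docampo,
\textit{Differentials on the arc space},
Duke Math. J. \textbf{169} (2020), 353--396.

\bibitem[dFEI]{dFEI}
T.~de Fernex, L.~Ein and S.~Ishii,
\textit{Divisorial valuations via arcs},
Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 425--448.

\bibitem[DL]{DL}
J.~Denef and F.~Loeser,
\textit{Germs of arcs on singular algebraic varieties and motivic
integration},
Invent. Math. \textbf{135} (1999), 201--232.

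\bibitem[ELM]{ELM}
L.~Ein, R.~Lazarsfeld and M.~Musta\c{t}\u{a},
\textit{Contact loci in arc spaces},
Compositio Math. \textbf{140} (2004), 1229--1244.

\bibitem[EM]{EM}
L.~Ein and M.~Musta\c{t}\u{a},
\textit{Jet schemes and singularities},
Algebraic Geometry, Seattle 2005, Proc. Sympos. Pure Math. \textbf{80},
Part 2, Amer. Math. Soc., 2009, 505--546.

\bibitem[EMY]{EMY}
L.~Ein, M.~Musta\c{t}\u{a} and T.~Yasuda,
\textit{Jet schemes, log discrepancies and inversion of adjunction},
Invent. Math. \textbf{153} (2003), 519--535.

\bibitem[Mus]{Mus}
M.~Musta\c{t}\u{a},
\textit{Singularities of pairs via jet schemes},
J. Amer. Math. Soc. \textbf{15} (2002), 599--615.

\bibitem[Sei]{Sei}
A.~Seidenberg,
\textit{Derivations and integral closure},
Pacific J. Math. \textbf{16} (1966), 167--173.

\bibitem[Yas]{Yas}
T.~Yasuda,
\textit{Dimensions of jet schemes of log singularities},
arXiv:math/0201129 (2002).

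\bibitem[Zhu]{Zhu}
Z.~Zhu,
\textit{Log canonical thresholds in positive characteristic},
arXiv:1308.5445 (2013).

\end{thebibliography}

\end{document}
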